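# When are favours forgiven?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Should a debt of favours shrink while nothing happens? I study this question in the canonical model of favour exchange, in which each of two players privately observes when she can help the other. Hauser and Hopenhayn (2008) found numerically that efficient equilibria are *forgiving*: between favours, the player who is behind gains ground. I show that this is false in general. For an explicit set of parameters with small gains from trade, every efficient equilibrium sometimes lets debts grow, and there can be arbitrarily many attracting ranges of debt. I also prove that forgiveness does hold whenever the gains from trade exceed an explicit threshold, which vanishes as the players become patient.

## 1 Introduction

Much cooperation takes the form of favours. Colleagues cover for one another, firms pass on referrals, and neighbours lend what they can spare. Usually only the helper knows when she is able to help, so she must be rewarded for coming forward. Where money is not used, the reward is a claim on future favours.

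What should happen to such a claim during a quiet spell? It could be left untouched, like a token. It could earn interest, like a loan. Or it could be gradually written off.

Hauser and Hopenhayn (2008) gave a striking answer. In efficient equilibria, they found, the disadvantaged player's payoff rises whenever no favours are being done. They named this property *forgiveness*. Their evidence for it is numerical, and I know of no proof or counterexample. I call the claim that it always holds the *forgiveness conjecture*.

This paper disproves the conjecture, and proves that it is true for sufficiently patient players. Each player can be viewed as being screened for breakthroughs, in the sense of Curello and Sinander (2025), by the other.

### 1.1 Overview of model and results

Two players privately receive opportunities to do favours, each at rate $1$. A full favour costs the giver $1$ and is worth $b$ to the receiver. The discount rate is $r$.

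Efficiency requires that both players be exactly indifferent about revealing their opportunities (Proposition 0). This pins down the efficient equilibrium uniquely, and reduces its behaviour between favours to two coupled differential equations.

I then use a front-loading argument, which moves one player's favour ahead of the other's. It shows that forgiveness holds everywhere provided it holds within one favour of equality (Proposition 1). This yields Theorem 1: the efficient equilibrium is forgiving whenever
$$b\ge(2+r)e^{2\sqrt r+2r}-1 .$$
The right-hand side is $1+4\sqrt r+O(r)$ as $r\to0$.

When gains from trade are small, forgiveness can fail (Theorem 2). The drift between favours then changes direction repeatedly along the Pareto frontier, and states at which debt grows are reached with probability one. Forgiveness is not even monotone in the gains from trade. For $r=0.0005$, it holds at $b=1.000625$, fails at $b=1.000875$, and holds for all $b\ge1.1$.

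### 1.2 Related literature

The model is due to Möbius (2001), who studied *chips* equilibria, in which each favour is paid for with one token. Olszewski and Safronov (2018) show that chips approach efficiency as discounting vanishes, and Kawahara (2019) shows that they do so at the optimal rate. These results concern limiting payoffs, rather than the form of efficient equilibria.

The closest work is Hauser and Hopenhayn (2008). They formulate the problem recursively, let the price of a favour vary and claims appreciate or depreciate, and show that the Pareto frontier is self-generating. The basic description of efficient equilibria in §3, including the binding incentive constraints, is theirs. I give a self-contained proof because the counterexample also requires uniqueness. The results of §4 and §5 are new.

Abdulkadiroğlu and Bagwell (2013) show, in a repeated trust game, that letting the favour owed decline after neutral periods improves on simple favour exchange. That is a comparison between particular equilibria. Forand and Zápal (2017) obtain front- and back-loading results when opportunities are publicly observed.

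A related problem is studied by Curello and Sinander (2025), whose principal must induce an agent to disclose a privately observed breakthrough. Following them, I describe a plan by its rewards and the path it follows when nothing is disclosed. They study that path by front-loading, which loosely resembles the reordering of favours in §4.1. In their problem, the agent's promised utility declines monotonically while she is silent. Forgiveness is the two-sided counterpart of that property. The new difficulty is that each player's frontier is generated by the other's incentive problem.

### 1.3 Roadmap

The model is in §2. In §3, I describe efficient equilibria and state the conjecture. I establish forgiveness in §4, and its failure in §5. Longer proofs are in the appendices.

## 2 Model

Time $t\ge0$ is continuous. Players 1 and 2 receive opportunities according to independent Poisson processes of rate $1$. An opportunity is privately observed and must be used at once. It allows its holder to do a publicly observed favour of any size $x\in[0,1]$, which costs her $x$ and gives her partner $bx$. Both players discount at rate $r>0$. (Setting the arrival rate and the cost to $1$ is a choice of units.)

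Write
$$\rho:=1+r\qquad\text{and}\qquad\beta:=\frac{b-1}{r}.$$
Thus $\beta$ is what each player would earn if every favour were done. I assume that $b>\rho$, or equivalently $\beta>1$, which ensures that some cooperation is possible.

### 2.1 Plans and incentive-compatibility

The solution concept is perfect public equilibrium, in the recursive form of Abreu, Pearce and Stacchetti (1990). Payoff pairs are written $y=(v,w)$, where $v$ is player 1's payoff.

A *plan* over a bounded set $S\subseteq\mathbf R^2_+$ specifies, measurably in $t$, what happens if the first revealed opportunity is player $i$'s and arrives at $t$. She does a favour of size $x^i_t\in[0,1]$, and play continues with payoffs $z^i_t=(v^i_t,w^i_t)\in S$. The plan's *path* $y_t=(v_t,w_t)$ gives continuation payoffs while nothing has been revealed. It is the unique bounded solution of
$$\dot y_t=(r+2)y_t-\big[z^1_t+x^1_t(-1,b)\big]-\big[z^2_t+x^2_t(b,-1)\big].\tag{1}$$
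The plan's *value* is $y_0$.

**Definition 1.** A plan is *incentive-compatible (IC)* iff
$$v^1_t-x^1_t\ge v_t\quad\text{and}\quad w^2_t-x^2_t\ge w_t\quad\text{for a.e. }t.$$

That is, neither player gains by concealing an opportunity. A bounded set $S\subseteq\mathbf R^2_+$ is *self-generating* iff each of its points is the value of an IC plan over $S$. The *equilibrium payoff set* $\mathcal E$ is the union of all such sets. It is self-generating, and it lies in $[0,b/r]^2$. An equilibrium is *efficient* iff its payoffs are Pareto-undominated in $\mathcal E$.

The entire path of any IC plan over $\mathcal E$ lies in $\mathcal E$. Indeed, IC implies $\dot v\le\rho v$ and $\dot w\le\rho w$, so a bounded path is non-negative. Adjoining it to $\mathcal E$ therefore gives a self-generating set.

### 2.2 Discussion of the assumptions

**Observable deviations.** A favour of the wrong size is publicly seen, and is deterred by reverting to autarky.

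**Announcements.** A plan may let a player reveal an opportunity without doing a favour. Efficient equilibria turn out not to use this option, so nothing depends on it.

**Public randomisation.** The constraints are linear, and $\mathcal E$ turns out to be convex, so a public randomisation device would not enlarge $\mathcal E$. If one were used, the results below would describe the path averaged over the device.

## 3 Keeping both players indifferent

The first step is to describe the Pareto frontier. It is convenient to extend it linearly beyond its endpoints.

**Lemma 0.** There are $H\ge1$ and a concave function $W:\mathbf R\to\mathbf R$ such that
$$\mathcal E=\{(v,w)\in\mathbf R^2_+: w\le W(v)\}.$$
Moreover, $W(0)=H$ and $W(W(v))=v$ for all $v$. The slope of $W$ is $-1/b$ on $(-\infty,0]$ and $-b$ on $[H,\infty)$.

The Pareto frontier is thus $\Gamma:=\{(v,W(v)):v\in[0,H]\}$. Let $v^\star$ be the fixed point of $W$.

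Call $p$ a *price* at $v$ iff $-p$ is a supergradient of $W$ at $v$. Prices lie in $[1/b,b]$ and are weakly increasing in $v$. By symmetry, $p$ is a price at $v$ iff $1/p$ is a price at $W(v)$. In particular, $1$ is a price at $v^\star$. Hence $v+W(v)\le2v^\star$ for all $v$, and so $v^\star\ge H/2$.

Suppose that player 1, currently promised $v$, does the largest favour for which she can be compensated, and is compensated exactly. Her partner's payoff, including the favour, is then
$$g(v):=b+W(v+1).$$
(If $v>H-1$, the favour has size $H-v$, and the formula correctly gives $b(H-v)$.)

**Proposition 0.** Each point of $\Gamma$ is the value of exactly one IC plan over $\mathcal E$, up to null sets of times. Its path stays on $\Gamma$. In state $(v,w)$, player 1 is asked for a favour of size $x=\min\{1,H-v\}$, after which the state is $(v+x,W(v+x))$. Player 2 is treated symmetrically. Between favours,
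$$\dot v=\rho v-g(w)\qquad\text{and}\qquad\dot w=\rho w-g(v).\tag{2}$$

I therefore speak of *the* efficient equilibrium. Equation (2) says that $v_t=\int_t^\infty e^{-\rho(s-t)}g(w_s)\,ds$. In other words, each player's payoff is the present value of what she would get by staying silent, as in Curello and Sinander's Proposition 0.

The proofs of Lemma 0 and Proposition 0 are in appendix A.

For $v\in\mathbf R$ and $w=W(v)$, define
$$a(v):=W(v)-W(v+1),$$
$$E(v):=rv-b+a(w),\qquad D(v):=rw-b+a(v).$$
Here $a(v)$ is what player 2 pays, in continuation payoff, for a full favour. It is the average price on $[v,v+1]$, so is weakly increasing. On $\Gamma$, equation (2) reads $\dot v=E(v)$ and $\dot w=D(v)$. Note that $E(v)=D(W(v))$.

Since the state moves along the frontier, we have the *tangency condition*
$$D(v)+pE(v)=0\quad\text{for every }v\in[0,H]\text{ and every price }p\text{ at }v.\tag{T}$$
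Furthermore, $D$ and $E$ both vanish at $0$, $v^\star$ and $H$. These facts are also proved in appendix A.

**Definition 2.** The efficient equilibrium is *forgiving* iff $D(v)>0$ for every $v\in(v^\star,H)$.

Equivalently, from any interior state, a long spell without favours takes the players monotonically toward equality. The forgiveness conjecture asserts that this is always so.

## 4 Forgiveness

### 4.1 Front-loading

Fix a state $(v,w)$ on the graph of $W$. A full favour by player 1 leads to $(v+1,w^+)$, and a full favour by player 2 leads to $(v^-,w+1)$, where
$$w^+:=w-a(v)\qquad\text{and}\qquad v^-:=v-a(w).$$

Suppose that player 2 does a favour, and that player 1 immediately returns it. Now *front-load* player 1's favour, so that it comes first. The same favours are done, but at different prices. Player 1's final promise rises by $\delta_1$ and player 2's falls by $\delta_2$, where
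$$\delta_1:=a(w)-a(w^+)\qquad\text{and}\qquad\delta_2:=a(v)-a(v^-).$$

**Lemma 1.** For any $v$,
$$\delta_1=r+E(v)-E(v+1)\qquad\text{and}\qquad\delta_2=r+D(v)-D(v^-).$$
If $v^-\ge v^\star$, then $\delta_2\ge\delta_1$.

*Proof.* The identities follow from $E(v+1)=r(v+1)-b+a(w^+)$ and $D(v^-)=r(w+1)-b+a(v^-)$.

The two orders of favours end at the states
$$\big(v+1-a(w),\ w+1-a(v^-)\big)\quad\text{and}\quad\big(v+1-a(w^+),\ w+1-a(v)\big),$$
both on the graph of $W$. The second lies $\delta_1\ge0$ to the right of the first, and $\delta_2$ below it. If $v^-\ge v^\star$, then both lie to the right of $v^\star$, where prices are at least $1$. Hence $\delta_2\ge\delta_1$. ∎

So front-loading the favour of the player who is ahead costs her partner at least as much as it gains her. The lemma links this comparison to the drift between favours.

### 4.2 Forgiveness is decided near equality

**Proposition 1.** The efficient equilibrium is forgiving iff $D(v)>0$ for every $v\in(v^\star,H)$ such that $W(v)\ge v^\star-1$.

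Thus it is enough to check the states in which the player who is behind could catch up with a single favour. The proof is a maximum-principle argument.

*Proof.* Necessity is trivial. Suppose that the condition holds, but that $D\le0$ somewhere on $(v^\star,H)$. Let $\mu\le0$ be the minimum of $D$ on $[v^\star,H]$. It is attained in $(v^\star,H)$, since $D$ vanishes at both ends. Because $D>0$ just to the right of $v^\star$, there is a smallest minimiser $v$ in $(v^\star,H)$.

By hypothesis, $W(v)<v^\star-1$, so $v^\star<v^-<v$. Hence $D(v^-)>\mu=D(v)$, and Lemma 1 gives $\delta_2<r$.

On $[H-1,H]$, we have $D(u)=\rho W(u)-b(H-u)$, which is concave. A concave function is constant near an interior local minimum, which our choice of $v$ rules out. So $v+1\le H$.

Let $p\le p'$ be prices at $v$ and $v+1$. By (T),
$$E(v+1)=-\frac{D(v+1)}{p'}\le-\frac{\mu}{p'}\le-\frac{\mu}{p}=E(v).$$
Lemma 1 then gives $\delta_1\ge r>\delta_2$, whereas its last part requires $\delta_2\ge\delta_1$. ∎

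### 4.3 Substantial gains from trade imply forgiveness

The quantity $\beta-v^\star$ is what private information costs each player in the symmetric efficient equilibrium. Forgiveness obtains whenever this exceeds the cost of one favour.

**Theorem 1.** The efficient equilibrium is forgiving if $\beta-v^\star>1$. This inequality holds whenever
$$\ln\theta+\frac1\theta>1+2r,\qquad\text{where }\theta:=\frac{1+b}{2+r},\tag{3}$$
and in particular whenever $b\ge(2+r)e^{2\sqrt r+2r}-1$.

So for every $b>1$, sufficiently patient players are forgiving. When $r=0.01$, for example, (3) holds for all $b\ge1.5$.

*Proof of the first claim.* Since $D(v^\star)=0$, we have $a(v^\star)=b-rv^\star$. The hypothesis therefore says that $a(v^\star)>\rho$.

Take $v\in(v^\star,H)$ with $w=W(v)\ge v^\star-1$. We have $v-v^\star\le v^\star-w$. The interval $[w+1,v^\star+1]$ is a right-hand portion of $[v^\star,v^\star+1]$, so the average price on it is at least $a(v^\star)$. Hence
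$$E(v)=E(v)-E(v^\star)=\rho(v-v^\star)-\big[W(w+1)-W(v^\star+1)\big]\le(v^\star-w)\big(\rho-a(v^\star)\big)<0.$$
Thus $D(v)>0$ by (T), and Proposition 1 applies. ∎

The remaining claims are proved in appendix B. The idea is that if the loss were small, then prices could rise only slowly along the frontier. The frontier would then be so flat that it would contain infeasible payoffs.

## 5 Debts that grow

### 5.1 The conjecture is false

**Theorem 2.** Suppose that $2\beta=n+\xi$, where $n\ge3$ is an integer and $\xi\in(0,1)$, and that
$$r\le\frac{\xi(1-\xi)}{52\,\beta^4}.\tag{4}$$
Then the efficient equilibrium is not forgiving. More precisely, $n-1<H<n$, and for each $j\in\{1,\dots,n-1\}$,
$$j-1<W(n-j)<j\qquad\text{and}\qquad E(W(n-j))>0>E(j).$$

For example, (4) holds at $r=0.0005$ and $b=1.000875$, where $\beta=7/4$.

To see the failure, note that $v^\star\ge H/2>1$. In state $v=1$, player 1 is therefore behind, and yet $E(1)<0$: she falls further behind while nothing happens.

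This state is on the equilibrium path. From any state, a quick enough run of favours by player 2 leads to $v=0$, so play reaches $v=0$ with probability one. Player 1's next favour then takes it to $v=1$.

Furthermore, each of the $n-1$ disjoint intervals $[W(n-j),j]$ traps the state for as long as no favour is done. Since $n$ is arbitrary, there is no bound on the number of attracting ranges of debt.

I prove Theorem 2 in appendix C. The argument runs as follows.

*Sketch proof.* When $b$ is close to $1$, so are all prices, and (T) says that $D+E\approx0$. Written out, this is
$$a(v)-a(v-1)\approx r(2\beta-H).$$
So the price of a favour rises in equal steps along the ladder $v=0,1,2,\dots$. It must climb from $1/b$ below the frontier's left end to $b$ beyond its right end. This determines the frontier's length:
$$H\approx2\beta-1-s,\qquad\text{where }s:=\frac{\xi(1-\xi)}{n^2-\xi}>0.$$
Each step up the ladder lowers $rW$ by about $r$, and raises $a$ by about $r(1+s)$. So it raises $D$ by about $rs$. Since $D(0)=0$, we get $E(j)\approx-D(j)\approx-rsj$. ∎

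### 5.2 Discussion

The formula $E(j)\approx-rsj$ shows what replaces forgiveness. A balance built up from zero by whole favours depreciates at the proportional rate $rs$, *whether its holder is ahead or behind*. This is an integer effect: $s$ vanishes when the frontier is a whole number of favours long.

The effect needs room to operate. If the frontier is less than two favours long, forgiveness returns.

**Proposition 2.** The efficient equilibrium is forgiving if $H<2$. This is the case whenever $\beta<3/2$ and $r\le(3-2\beta)/17$.

The proof is in appendix C. Together, Theorem 2 and Proposition 2 settle the limit $r\to0$ with $\beta$ fixed, except when $2\beta$ is an integer. Forgiveness holds if $\beta<3/2$, and fails if $\beta>3/2$.

I do not determine the exact boundary between the two regimes. For small $r$, Theorem 2 reaches gains $b-1$ of order $r^{3/4}$, while Theorem 1 begins at order $r^{1/2}$. Proposition 1 applies to all parameters, but its criterion involves the frontier.

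## Appendices

### A Proof of Lemma 0, Proposition 0 and (T)

**Preliminaries.** The set of points $(v,0)$ and $(0,v)$ with $v\in[0,1]$ is self-generating. At $(v,0)$, take $x^1=0$, $z^1=(v,0)$, $x^2=\rho v/b$ and $z^2=(0,x^2)$. The path is then constant, and IC holds. So $(0,1)\in\mathcal E$.

Let $K$ be the closed convex hull of $\mathcal E$, and let $h(p):=\max_{(v,w)\in K}(pv+w)$. Define $W$ as the function whose hypograph is
$$K+\{t_1(1,-b)+t_2(-b,1):t_1,t_2\ge0\}=\{(v,w):pv+w\le h(p)\text{ for all }p\in[1/b,b]\}.$$
Then $W$ is concave, its prices lie in $[1/b,b]$, and $W\circ W$ is the identity by symmetry. Let $H:=W(0)\ge1$.

If $y$ is on the graph of $W$ and $p$ is a price there, then
$$y=y'+t_1(1,-b)+t_2(-b,1),\tag{A1}$$
where $y'\in K$ attains $h(p)$. Here $t_1=0$ unless $p=b$, and $t_2=0$ unless $p=1/b$. If $w<0$, then $t_1>0$, so $p=b$. Thus $W$ has slope $-b$ on $[H,\infty)$, and by symmetry slope $-1/b$ on $(-\infty,0]$.

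Let $\mathcal S:=\{(v,w)\in\mathbf R_+^2:w\le W(v)\}$, so that $\mathcal E\subseteq\mathcal S\subseteq[0,H]^2$. Define $\Gamma$, $g$, $D$ and $E$ from this $W$ as in the text. Let $F$ be the Lipschitz vector field on the right-hand side of (2).

For any $y\in[0,H]^2$, call the favours and rewards in Proposition 0 the *maximal requests* at $y$. They use continuation payoffs in $\Gamma$, make both IC constraints bind, and turn (1) into $\dot y=F(y)$.

Consider any IC plan over $\mathcal S$, and let $u_t:=v^1_t-x^1_t\ge v_t$. Since prices are at most $b$,
$$w^1_t+bx^1_t\le W(u_t+x^1_t)+bx^1_t\le g(u_t).$$
The same reasoning applies to player 2. So by (1), for a.e. $t$ and all $p\in[1/b,b]$,
$$p\dot v_t+\dot w_t\ge R_p(y_t),\tag{A2}$$
where
$$R_p(v,w):=(r+2)(pv+w)-\max_{u\ge v}\,[pu+g(u)]-\max_{u\ge w}\,[u+pg(u)].$$
The function $R_p$ is convex, and Lipschitz uniformly in $p$. If $y$ is on the graph and $p$ is a price there, then the maxima are attained at $u=v$ and $u=w$. In that case,
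$$R_p(y)=(p,1)\cdot F(y)=pE(v)+D(v).$$

Finally, measure the distance below the graph by
$$\gamma(y):=\min_{p\in[1/b,b]}\frac{h(p)-pv-w}{1+p}.$$
The point $\hat y:=y+\gamma(y)(1,1)$ lies on the graph, and any minimiser $p$ is a price there. Along any Lipschitz path, the envelope theorem gives
$$\frac{d}{dt}\gamma(y_t)=-\frac{p\dot v_t+\dot w_t}{1+p}\quad\text{for a.e. }t,\tag{A3}$$
where $p$ is a minimiser at $y_t$. Below, $C$ denotes a constant.

**Step 1: $R_p(y)\le0$ for every $y$ on the graph and every price $p$ there.**

Suppose first that $y$ lies in the closure of $\mathcal E$, and that $R_p(y)>0$. Paths are uniformly Lipschitz. So there are $\eta,\tau>0$ such that every IC plan over $\mathcal E$ with value close enough to $y$ has $R_p(y_t)\ge\eta$ on $[0,\tau]$. By (A2), such a plan has $pv_\tau+w_\tau\ge pv_0+w_0+\eta\tau$. This exceeds $h(p)$ when $y_0$ is close enough to $y$, contradicting $y_\tau\in\mathcal E$.

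By convexity of $R_p$, the inequality extends to every $y'\in K$ that attains $h(p)$. By (A1) and symmetry, it remains to treat $p=b$ and $y=y'+t(1,-b)$. In this case,
$$R_b(y)-R_b(y')=-\big[g(v'+t)-g(v')\big]-b\big[g(w'-bt)-g(w')\big]\le bt-bt=0.$$

**Step 2: $\mathcal E=\mathcal S$.**

Along a solution of $\dot y=F(y)$, Step 1 and (A3) give $\dot\gamma\ge-C|\gamma|$. So a solution that starts in $\mathcal S$ remains there at least until it meets an axis. Use the maximal requests until then.

Once the path meets an axis, say at $(v,0)$, hold it there as follows. Since $D(H)=0$, Step 1 gives $E(H)\le0$, that is, $\rho H\le g(0)$. So $\lambda:=\rho v/g(0)$ lies in $[0,1]$. Take
$$x^1=0,\qquad z^1=(v,0),\qquad x^2=\lambda,\qquad z^2=\lambda\,(W(1),1)\in\mathcal S.$$
Then $\dot y=0$ in (1), and IC holds with equality. Thus $\mathcal S$ is self-generating, which proves Lemma 0.

**Step 3: (T) holds.**

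Suppose that $W$ is differentiable at $v\in(0,H)$, with price $p$, and that $pE(v)+D(v)<0$. Then for some small $\tau>0$, the solution of $\dot y=F(y)$ from $(v,W(v))$ stays in $(0,H)^2$ on $[0,\tau]$, and lies strictly below the graph at time $\tau$.

By continuous dependence, the same is true of the solution from $(v+\eta,W(v)+\eta)$ for small $\eta>0$. Use the maximal requests along this solution until $\tau$, followed by an IC plan over $\mathcal E$ with value $y_\tau$. The result is an IC plan over $\mathcal E$ whose value lies outside $\mathcal S$, a contradiction.

So by Step 1, (T) holds at all points of differentiability in $(0,H)$. Taking one-sided limits extends it to every $v\in(0,H)$ and every price there.

Letting $v\uparrow H$ and using $D(H)=0$ gives $E(H)=0$. By symmetry, $D(0)=E(0)=0$. So (T) also holds at the endpoints. Finally, $D(v^\star)=E(v^\star)$, so both are zero by (T).

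**Step 4: if $v\in[0,H)$ and $\eta>0$, then $W$ is not affine on $[v,v+1+\eta]$.**

Suppose that it is, with slope $-p$. Let $J$ be the maximal interval on which $W$ has this slope, and let $I:=J\cap[0,H]$. On $I$, the quantity $pu+W(u)$ is constant. So by (T), $g(u)+pg(W(u))$ is constant there too. Both terms are concave in $u\in I$, so both are affine.

If $p<b$, then $J$ has a right endpoint $\bar v\le H$. The function $g$ has slope $-p$ on $[v,v+\eta]$, hence on all of $I$. So $W$ has slope $-p$ up to $\bar v+1$, contradicting the maximality of $J$.

If $p=b$, then $J=[\underline v,\infty)$ with $0\le\underline v<H$. Since $g$ has slope $-b$ on $I$, it must have slope $-1/b$ on $[0,W(\underline v)]$. So $W$ has slope $-1/b$ on $[1,W(\underline v)+1]$. But by symmetry, the maximal interval on which $W$ has that slope is $(-\infty,W(\underline v)]$, a contradiction.

Two consequences follow for $v\in[0,H)$. First, $b$ is not a price at $v$. Secondly, if $p$ is a price at $v$, then $u=v$ is the *unique* maximiser of $pu+g(u)$ on $[v,\infty)$.

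**Step 5: proof of Proposition 0.**

By Step 2, every $y_0\in\Gamma$ is the value of an IC plan over $\mathcal E$. Fix any such plan. Its path lies in $\mathcal E$, so $\gamma(y_t)\ge0$ and $\hat y_t\in\Gamma$. By (A2) and (T),
$$p\dot v_t+\dot w_t\ge R_p(y_t)\ge R_p(\hat y_t)-C\gamma(y_t)=-C\gamma(y_t),$$
where $p$ is a minimiser at $y_t$. Hence $\dot\gamma\le C\gamma$ by (A3). Since $\gamma(y_0)=0$, the path stays on $\Gamma$.

It follows that for a.e. $t$, we have $p\dot v_t+\dot w_t=0=R_p(y_t)$. So every inequality used to derive (A2) is an equality.

If $v_t<H$, Step 4 then forces $u_t=v_t$, $z^1_t\in\Gamma$ and $x^1_t=\min\{1,H-v_t\}$. If $v_t=H$, then IC alone forces $x^1_t=0$ and $z^1_t=(H,0)$. The same argument applies to player 2. So the plan makes the maximal requests, and its path is the unique solution of (2). ∎

### B Completion of the proof of Theorem 1

Suppose that $\beta-v^\star\le1$, or equivalently $a(v^\star)\le\rho$. I show that (3) fails.

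Let $p(v)$ be the largest price at $v$. Define
$$q(v):=1+p(v)\qquad\text{and}\qquad Z(v):=v-W(v)=\int_{v^\star}^vq .$$
As $v$ runs over $[v^\star,H]$, $Z$ rises from $0$ to $H$.

Fix $v\in[v^\star,H]$, and write $p=p(v)$ and $w=W(v)$. Concavity gives $pv+w\ge(1+p)v^\star$ and $a(w)\ge1/p$. So by (T),
$$a(v)+1\le a(v)+pa(w)=b(1+p)-r(pv+w)\le(1+p)\,a(v^\star)\le\rho\,q(v).$$
Equivalently, $\int_0^1[q(v+\sigma)-q(v)]\,d\sigma\le rq(v)$. Integrate this over $v\in[v^\star,u]$, where $u\le H$. Since $q$ is increasing,
$$rZ(u)\ge\int_0^1\left[\int_u^{u+\sigma}q-\int_{v^\star}^{v^\star+\sigma}q\right]d\sigma\ge\int_0^1\sigma\big[q(u)-1-a(v^\star)\big]\,d\sigma .$$
Therefore
$$q(u)\le2+r+2rZ(u)\quad\text{for all }u\in[v^\star,H].\tag{B1}$$

Now consider
$$\Delta:=bH-(1+b)v^\star=\int_{v^\star}^H\big(b-p(v)\big)\,dv=\int_0^H\left(\frac{1+b}{q}-1\right)dZ .$$
Since $D(0)=0$, we have $rH=b-a(0)\le b-1/b$. So $bH\le(1+b)\beta$, and
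$$\Delta\le(1+b)(\beta-v^\star)\le1+b.$$

On the other hand, the integrand is non-negative, and $H\ge v^\star\ge\beta-1$. So by (B1),
$$\Delta\ge\int_0^{(\beta-1)/2}\left(\frac{1+b}{2+r+2rZ}-1\right)dZ=\frac{1+b}{2r}\left(\ln\theta-1+\frac1\theta\right).$$
Comparing the two bounds shows that (3) fails.

For the last claim of the theorem, suppose that $\ell:=\ln\theta\ge2\sqrt r+2r$. Then $\ell(\ell-2r)>4r$. Using $e^{-\ell}\ge(2-\ell)/(2+\ell)$, we get
$$\ell-1+e^{-\ell}\ge\frac{\ell^2}{2+\ell}>2r,$$
which is (3). ∎

### C Proofs of Theorem 2 and Proposition 2

Write $x=x'\pm e$ to mean $|x-x'|\le e$. Let
$$\varepsilon:=b-1=\beta r\qquad\text{and}\qquad\kappa:=r(2\beta-H).$$
Every price, and every value of $a$, is $1\pm\varepsilon$. As in appendix B, $rH\le b-1/b\le2\varepsilon$.

The function $v\mapsto v+W(v)$ is concave, has slopes in $[-\varepsilon,\varepsilon]$, and equals $H$ at both $0$ and $H$. Hence
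$$0\le v+W(v)-H\le\varepsilon H/2\le\beta^2r\quad\text{for }v\in[0,H].\tag{C1}$$

The next two lemmata hold for all parameters.

**Lemma 2.** For $v\in[0,H]$, we have $a(v)-a(v-1)=\kappa\pm4\varepsilon^2$.

*Proof.* Let $w=W(v)$, and let $p$ be a price at $v$. By (T), $D(v)+E(v)=(1-p)E(v)$. This rearranges to
$$a(v)+a(w)-2=\kappa-r(v+w-H)+(1-p)E(v).$$
By (C1), the middle term is at most $\varepsilon^2$ in absolute value. Both $rv$ and $b-a(w)$ lie in $[0,2\varepsilon]$, so $|E(v)|\le2\varepsilon$. Thus $a(v)+a(w)-2=\kappa\pm3\varepsilon^2$.

Next, $W(v-1)=w+a(v-1)$ and $W(v-a(w))=w+1$. Subtracting gives $a(v-1)-1=p'\,(1-a(w))$ for some $p'\in[1/b,b]$. So
$$a(v-1)+a(w)-2=(p'-1)(1-a(w))=0\pm\varepsilon^2.$$
The lemma follows by subtraction. ∎

Let $\Phi:[0,\infty)\to\mathbf R$ be affine between consecutive integers, with
$$\Phi(k)=\frac{k(2\beta-k-1)}{k+1}\quad\text{for }k=0,1,2,\dots$$

**Lemma 3.** $|\Phi(H)|\le5\beta^2r$.

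*Proof.* Let $m:=\lfloor H\rfloor$. We have $a(-1)=1/b=1-\varepsilon\pm\varepsilon^2$. So by Lemma 2,
$$a(j)=1-\varepsilon+(j+1)\kappa\pm5(j+1)\varepsilon^2\quad\text{for }j=0,\dots,m.$$
The sum of these terms telescopes:
$$\sum_{j=0}^ma(j)=H-W(m+1)=m+1+\varepsilon(m+1-H).$$
Solving for $\kappa$ and dividing by $r$ gives
$$2\beta-H-2\beta\,\frac{2m+2-H}{(m+1)(m+2)}=0\pm5\beta^2r .$$
For fixed $m$, the left-hand side is affine in $H$ and agrees with $\Phi$ at $m$ and $m+1$. So it equals $\Phi(H)$. ∎

**Proof of Theorem 2.** Since $\beta>3/2$, condition (4) implies that $\beta^2r\le\xi(1-\xi)/117$.

We have $\Phi\ge\xi/2$ on $[1,n-1]$ and $\Phi\le-(1-\xi)/2$ on $[n,\infty)$. Since $H\ge1$, Lemma 3 forces $n-1<H<n$.

On $[n-1,n]$, the slope of $\Phi$ is
$$-\frac{n^2-\xi}{n(n+1)}\le-\frac23 ,$$
and its zero is $2\beta-1-s$, where $s=\xi(1-\xi)/(n^2-\xi)$. Lemma 3 therefore gives
$$H=2\beta-1-s\pm7.5\,\beta^2r,\qquad\text{so}\qquad\kappa=r(1+s)\pm7.5\,\varepsilon^2.\tag{C2}$$

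For $j=1,\dots,n-1$, Lemma 2 and (C2) yield
$$D(j)-D(j-1)=-r\,a(j-1)+a(j)-a(j-1)=rs\pm(r\varepsilon+11.5\,\varepsilon^2)=r\,(s\pm13\beta^2r),$$
using $r\le\varepsilon$. By (4),
$$13\beta^2r\le\frac{\xi(1-\xi)}{4\beta^2}<s,$$
so each of these increments is strictly positive. Since $D(0)=0$, it follows that $D(j)>0$ for $j=1,\dots,n-1$. Hence $E(j)<0$ by (T), while $E(W(j))=D(j)>0$.

By (C1) and (C2),
$$n-1<H\le j+W(j)\le n-1+\xi+8.5\,\beta^2r<n.$$
Replacing $j$ by $n-j$ gives $j-1<W(n-j)<j$ and $E(W(n-j))>0$.

Finally, $v^\star\ge H/2>1$, so $W(1)\in(v^\star,H)$. There, $D(W(1))=E(1)<0$. So the efficient equilibrium is not forgiving. ∎

**Proof of Proposition 2.** If $H<2$, then $H-1<H/2\le v^\star$. On $[H-1,H]$, the function $D(v)=\rho W(v)-b(H-v)$ is concave, and it vanishes at $v^\star$ and $H$. So on $(v^\star,H)$, it is either strictly positive or identically zero.

In the latter case, $E$ also vanishes on $[v^\star,H]$ by (T), so $D$ vanishes on all of $[0,H]$. Then $W$ has slope $-b/\rho$ on a neighbourhood of $v^\star$. This is impossible, since $1$ is a price at $v^\star$ and $b>\rho$. Hence the efficient equilibrium is forgiving.

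If $\beta<3/2$ and $r\le(3-2\beta)/17$, then on $[2,\infty)$ we have
$$\Phi\le-\tfrac23(3-2\beta)<-5\beta^2r.$$
So $H<2$ by Lemma 3. ∎
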